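\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\title[Nef vector bundles on hyperquadrics and complete intersections]
{Nef vector bundles on hyperquadrics and complete intersections
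with first Chern class close to the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J60; Secondary 14J45, 14M10, 13D02}
\keywords{nef vector bundles, Fano bundles, complete intersections, Cox rings}

\begin{document}
\begin{abstract}
In characteristic zero, we determine all nef vector bundles, of any rank,
whose first Chern class is at most $n-10$ on a smooth hyperquadric of dimension $n$.
Each of them is globally generated and has a two-term resolution by sums of line bundles.
The same holds on every smooth complete intersection of codimension $s$ and Fano index $\iota$
when the first Chern class is at most $\iota-3s-7$.
\end{abstract}

\maketitle

\section{Introduction}
The nef vector bundles with $c_1\leq 1$ on a smooth hyperquadric $\QQ^n$, $n\geq 3$,
were found by Peternell, Szurek and Wi\'sniewski \cite{PSW}; see also \cite{Ohn22}.
Ohno settled the case $c_1=2$, first on $\QQ^3$ \cite{Ohn23a}
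and then in higher dimensions \cite{Ohn23b}.
All the bundles in these lists turn out to be globally generated.
The projectivization of a nef bundle on $\QQ^n$ is a Fano manifold as soon as $c_1<n$,
so one would like to have a classification, and to know whether nefness forces
global generation, throughout that range.

Here we answer both questions for all but the nine largest values of $c_1$,
in every dimension and every rank.

\begin{thm}\label{quadric}
Let $\E$ be a nef vector bundle of rank $r$ with $\det\E\cong\OO(d)$
on a smooth hyperquadric $\QQ^n$ over an algebraically closed field of characteristic zero.
Assume that $d\leq n-10$, or that $\E$ is globally generated and $d\leq n-5$.
Then there is an exact sequence
\begin{equation}\label{resolution}
0\to\bigoplus_{j=1}^{c}\OO(-b_j)\to\bigoplus_{i=1}^{r+c}\OO(a_i)\to\E\to 0
\end{equation}
with $c\geq 0$, $a_i\geq 0$, $b_j\geq 1$ and $\sum a_i+\sum b_j=d$.
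\end{thm}

This is the case $s=1$, $\iota=n$ of the next theorem.
Its distance from the Fano bound $d<\iota$ depends only on the codimension,
and not on the dimension, the rank, or the degrees of the equations.

\begin{thm}\label{main}
Let $X\subset\PP^{n+s}$ be a smooth complete intersection of $s\geq 1$ hypersurfaces
of degree at least two over an algebraically closed field of characteristic zero,
and write $\omega_X\cong\OO(-\iota)$ by adjunction.
Let $\E$ be a vector bundle of rank $r$ on $X$ with $\det\E\cong\OO(d)$.
Assume one of the following:
\begin{enumerate}
\item[(a)] $\E$ is nef and $d\leq\iota-3s-7$;
\item[(b)] $\E$ is globally generated and $d\leq\iota-s-4$.
\end{enumerate}
Then $\E$ has a resolution \eqref{resolution}
with $c\geq 0$, $a_i\geq 0$, $b_j\geq 1$ and $\sum a_i+\sum b_j=d$.
\end{thm}

\begin{cor}\label{corollary}
Every bundle as in Theorem~\ref{main} is globally generated,
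and it is a direct sum of line bundles if $r<n$.
\end{cor}

The sequence \eqref{resolution} comes from the minimal free resolution of
$\bigoplus_tH^0(\E(t))$, so $\E$ determines the $a_i$ and the $b_j$.
Conversely, for $r\geq n$ and any such integers, a general map between the two sums
is injective on every fibre, and its cokernel is nef.
Thus in each rank $r\geq n$ the bundles form one irreducible family
for each pair of partitions of total size $d$.
For $d=2$ there are five pairs. They correspond to Cases (1), (2), (4), (7) and (8)
of \cite[Theorem 1.1]{Ohn23a}.

The bounds in Theorem~\ref{quadric} can be improved at most by an additive constant.
Indeed, let $\rho:\QQ^n\to\PP^n$ be a double cover, $n\geq 3$.
Then $\rho^*\Omega_{\PP^n}(2)$ is globally generated with $c_1=n-1$,
and it has no resolution \eqref{resolution} because $H^1(\rho^*\Omega_{\PP^n})\neq 0$.
Moreover $n-5$ cannot be replaced by $n-4$ for all $n$,
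since the globally generated spinor bundles on $\QQ^6$ and $\QQ^8$ have $c_1=2$ and $c_1=4$
\cite{Ott}.
We do not decide whether nef bundles with $n-9\leq c_1\leq n-1$ are globally generated.
In particular, the low-dimensional cases of \cite{Ohn23a,Ohn23b} are not reproved here.

Among earlier results which allow $c_1$ to grow, Kanemitsu \cite[Proposition 4.3]{Kan}
proved that a nef bundle on $\QQ^n$ is globally generated if $c_1+r\leq n$.
Globally generated bundles with $c_1=2$ on $\QQ^3$ were treated by
Ballico, Huh and Malaspina \cite{BHM14,BHM16}.
For globally generated bundles on $\PP^n$ with $c_1<n$,
Anghel, Coand\u{a} and Manolache \cite[Conjecture 0.3]{ACM} proposed a classification
whose main series is given by resolutions like \eqref{resolution}.

We use no exceptional collection. Instead we study the set of pairs $(j,b)$
with $H^j(\E^\vee(-b))\neq 0$.
Nakano vanishing on $\PP(\E)$ controls the cohomology of $\E\otimes\E^\vee$.
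By a reduction to the diagonal, this forces $b$ to grow at least twice as fast as $j$,
so that the module of sections of $\E$ has depth greater than $n/2$.
The Cox ring of $\PP(\E)$ gives a second kind of vanishing,
valid for all twists of all symmetric powers of $\E$.
With it we show that the module of sections has finite projective dimension;
this is the step which rules out spinor modules and their analogues.
A high symmetric power of the resolution then shows that its length is at most one.

Several ingredients are classical.
Truncated complexes of sections go back to Horrocks \cite{Hor}.
The reduction to the diagon is used as in Auslander's proof of the rigidity of Tor \cite{Aus},
which Huneke and Wiegand \cite{HW} applied to the cohomology of tensor products.
The end of the proof of Lemma~\ref{link} is an easy graded form of the
canonical element argument \cite{Hoc}.
The operators in Lemma~\ref{finitepd} are those of Gulliksen and Eisenbud,
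constructed as in \cite{ABcodim2}.

The paper is arranged as follows.
Section~\ref{prelim} collects the results we quote.
Section~\ref{vanishing} contains the vanishing theorems,
and Section~\ref{key} the key lemmas.
After the set-up in Section~\ref{setup}, Theorem~\ref{main} is proved in
Sections~\ref{casebig} and~\ref{casesmall}, according to the value of an integer $p$
which measures the depth of the module of sections.

\subsection{Notation and conventions}\label{notation}
The ground field $K$ is algebraically closed of characteristic zero.
We write
\begin{itemize}
\item $S=K[x_0,\dots,x_{n+s}]$ and $\m=(x_0,\dots,x_{n+s})$;
\item $A=S/(f_1,\dots,f_s)$ for the coordinate ring of $X$, with $e_l=\deg f_l\geq 2$.
\end{itemize}
So $\iota=n+s+1-\sum e_l\leq n$. Either hypothesis of Theorem~\ref{main} gives $n\geq 5$,
which we always assume. Then $\Pic X=\mathbb{Z}\cdot\OO(1)$.

From now on $\E$ is a nef vector bundle of rank $r\geq 2$ on $X$ with $\det\E\cong\OO(d)$.
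We put $H^q_*(\F)=\bigoplus_{t\in\mathbb{Z}}H^q(\F(t))$, and
\begin{itemize}
\item $\delta=\iota-d$ and $\kappa=s+3$;
\item $M=H^0_*(\E)$;
\item $\Sigma=\{(j,b)\mid 0\leq j\leq n-1,\ H^j(\E^\vee(-b))\neq 0\}$;
\item $p=\max\{j\mid (j,b)\in\Sigma\text{ for some }b\}$.
\end{itemize}
By Serre duality $H^j(\E^\vee(-b))$ is dual to $H^{n-j}(\E(b-\iota))$. In particular
\begin{equation}\label{depth}
\depth M=n+1-p.
\end{equation}

Modules are graded and complexes are indexed cohomologically.
In $H^k(L)_t$ and $L^k_t$ the subscript is the internal degree.
A complex of free modules is minimal if the entries of its differentials have positive degree.
We use the triangle
\begin{equation}\label{triangle}
\RG_\m L\to L\to\RG_*(\widetilde{L})\to
\end{equation}
which relates a complex $L$, its local cohomology, and its sheafification $\widetilde{L}$.

\section{Preliminaries}\label{prelim}
We quote three theorems.

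\begin{thm}[{\cite[Corollary 1.3.2]{BCHM}, \cite[Theorem 1.1]{GOST}}]\label{cox}
The Cox ring of a Fano manifold is a finitely generated domain with log terminal singularities.
Hence it has rational singularities and is Cohen--Macaulay.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{LT}}]\label{BS}
Let $R$ be a local ring of dimension $h\geq 1$, essentially of finite type over $K$,
with rational singularities. For every ideal $I$, the integral closure of $I^h$ is contained in $I$.
\end{thm}

\begin{thm}\label{ci}
Let $V$ be a finitely generated graded $A$-module.
\begin{enumerate}
\item[(1)] \textup{(\cite{Gul}, \cite{Eis})} There are commuting classes
$\chi_l\in\Ext^2_A(V,V)_{-e_l}$, $1\leq l\leq s$, which make $\Ext^*_A(V,K)$
a finitely generated $K[\chi_1,\dots,\chi_s]$-module.
Hence $\pd_AV<\infty$ if all monomials of some fixed degree in the $\chi_l$ vanish.
\item[(2)] \textup{(\cite[Theorems 6.1 and 4.2]{AB})}
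If $\Tor^A_j(V,V)=0$ for $j\gg 0$, then $\pd_AV<\infty$.
\end{enumerate}
\end{thm}

For a vector bundle $\F$ on $X$, the truncation $\tau_{\leq n-1}\RG_*(\F)$
is a complex of $S$-modules with finitely generated cohomology.
Let $C(\F)$ be the minimal complex of free $S$-modules representing it.
Its sheafification is quasi-isomorphic to $\F$.
Since $\RG_\m\RG_*(\F)=0$, we have $\RG_\m C(\F)\cong H^n_*(\F)[-n-1]$.
The Auslander--Buchsbaum formula for complexes therefore gives
\begin{equation}\label{amplitude}
C(\F)^k=0\quad\text{for }k<-s.
\end{equation}
Cup product followed by $\RG_*(\OO)\to H^n_*(\OO)[-n]$ gives Serre duality in the form
\begin{equation}\label{serre}
\RG_*(\F)\cong\Hom_K(\RG_*(\F^\vee),K)(\iota)[-n]
\end{equation}
in the derived category of graded $S$-modules. Here $\Hom_K$ is the graded dual.

Suppose that $F$ is a finite minimal free resolution of $M$ over $A$.
The invariants of the symmetric group in $F^{\otimes k}$ form a direct summand $S^kF$.
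It is a minimal complex of free $A$-modules whose sheafification resolves $S^k\E$.
As a module it is the part of weight $k$ in
$\operatorname{Sym}(F^{\mathrm{even}})\otimes\bigwedge(F^{\mathrm{odd}})$.

\section{Some vanishing theorems}\label{vanishing}
Let $\pi:Z=\PP(\E)\to X$ be the bundle of one-dimensional quotients,
$\xi$ the tautological class, and $H$ the pull-back of the hyperplane class.
Then $-K_Z=r\xi+\delta H$, and $\alpha\xi+\beta H$ is ample for $\alpha,\beta>0$.

\begin{lemma}\label{nakano}
We have
\begin{align}
H^q(S^k\E(t))&=0\quad\text{for }q\geq 1,\ k\geq 0,\ t>-\delta;\label{V1}\\
H^q(\E^\vee(t))&=0\quad\text{for }q\geq 2,\ t>-\delta;\label{V2}\\
H^q(\E\otimes\E^\vee(t))&=0\quad\text{for }q\leq n-3,\ t<-d.\label{V3}
\end{align}
\end{lemma}
\begin{proof}
Kodaira vanishing for $k\xi+tH$ gives \eqref{V1}.
Let $t>-\delta$. Since $T_Z\cong\Omega_Z^{\dim Z-1}(-K_Z)$ and $r\geq 2$,
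Akizuki--Nakano vanishing gives
\[
H^q(T_Z(tH-\xi))=H^q(T_Z(tH))=0\quad\text{for }q\geq 2.
\]
By the relative Euler sequence, $\mathrm{R}\pi_*T_Z(-\xi)\cong\E^\vee$. This proves \eqref{V2}.

Similarly $T_Z$ has no higher direct images, and there is an exact sequence
\[
0\to\OO\to\E\otimes\E^\vee\to\pi_*T_Z\to T_X\to 0.
\]
As $t>-\iota$, we have $H^q(\OO(t))=0$ for $q\geq 1$, and $H^q(T_X(t))=0$ for $q\geq 2$
by Akizuki--Nakano vanishing on $X$.
Hence $H^q(\E\otimes\E^\vee(t))=0$ for $q\geq 3$ and $t>-\delta$.
This is the Serre dual of \eqref{V3}.
\end{proof}

The next lemma has no restriction on the twist.

\begin{lemma}\label{lowrows}
We have $H^q_*(S^k\E)=0$ for $1\leq q\leq\delta-2$ and all $k\geq 0$.
\end{lemma}
\begin{proof}
We may assume that $\delta\geq 3$.
The Cox ring of $Z$ is $R=\bigoplus_{k\geq 0}H^0_*(S^k\E)$, and
\[
H^{q+1}_\m(R)\cong\bigoplus_{k\geq 0}H^q_*(S^k\E)\quad\text{for }q\geq 1.
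\]
By Theorem~\ref{cox}, $R$ is Cohen--Macaulay.
So it suffices to show that every minimal prime $\p$ of $\m R$ has height $h\geq\delta$.

Let $X'\to X$ be the double cover branched along the zero locus of a general
$g\in A_{2\delta-2}$. The ramification divisor is ample in $X'$, and it is isomorphic
to a smooth complete intersection of dimension $n-1\geq 3$.
By the Lefschetz theorem, $\Pic X'$ is generated by the pull-back of $\OO(1)$.
The manifold $Z'=Z\times_XX'$ has $-K_{Z'}=r\xi+H$, so it is Fano.
Its Cox ring is
\[
R'=R[z]/(z^2-g).
\]
Since $g\in\p$, the ring $R'_\p$ is local of dimension $h$,
and it has rational singularities by Theorem~\ref{cox}.
The element $z$ is integral over $\m^{\delta-1}R'_\p$.
If $h\leq\delta-1$, then Theorem~\ref{BS} gives $z\in\m R'_\p$.
This is impossible, because $1,z$ is a basis of $R'_\p$ over $R_\p$.
\end{proof}

By Serre duality, Lemmas~\ref{nakano} and~\ref{lowrows} imply that
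\begin{gather}
\delta\leq b\leq d\quad\text{for all }(j,b)\in\Sigma\text{ with }j\geq 2;\label{window}\\
p\leq n+1-\delta.\label{pbound}
\end{gather}

\section{Key Lemmas}\label{key}
Set $C=C(\E)$ and $C'=C(\E^\vee)$.
Let $U\subset S\otimes_KS$ be the polynomial ring on the elements
$u_i=x_i\otimes 1-1\otimes x_i$, $0\leq i\leq n+s$.

\begin{lemma}\label{model}
As a complex of graded $U$-modules, $C\otimes_KC'$ is homotopy equivalent to
a bounded complex $W$ of free modules such that
\[
W^k_t=0\quad\text{for }k\leq n-\kappa\text{ and }t<-d.
\]
\end{lemma}
\begin{proof}
The terms of $C\otimes_KC'$ are free over $U$, their internal degrees are bounded below,
and their graded pieces are finite-dimensional.
Hence $C\otimes_KC'$ is the direct sum of a contractible complex and a minimal complex $W$.
Reducing modulo the $u_i$, we find that
\[
W^k\cong H^k(C\otimes_SC')\otimes_KU.
\]
So we must show that $H^k(C\otimes_SC')_t=0$ for $k\leq n-s-3$ and $t<-d$.

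By \eqref{amplitude}, $C\otimes_SC'$ is a complex of free $S$-modules in degrees $\geq-2s$.
Thus $H^k_\m(C\otimes_SC')=0$ for $k\leq n-s$.
By \eqref{triangle}, $H^k(C\otimes_SC')_t$ then embeds in the $k$-th hypercohomology group of
$\E\otimes^L_{\PP^{n+s}}\E^\vee(t)$.
This complex has cohomology sheaves
$\E\otimes\E^\vee(t)\otimes\bigwedge^l\mathcal{N}^\vee$ in degrees $-l$, $0\leq l\leq s$,
where $\mathcal{N}=\bigoplus_i\OO(e_i)$ is the normal bundle of $X$.
Since $k+l\leq n-3$, the group $H^{k+l}$ of each of these sheaves is zero by \eqref{V3}.
\end{proof}

\begin{lemma}\label{gain}
If $(j,b),(j',b')\in\Sigma$ and $j'\geq j+\kappa$, then $b'\geq b+\delta$.
\end{lemma}
\begin{proof}
By the K\"unneth formula, the non-zero space
\[
H^{n-j'}(\E(b'-\iota))\otimes H^j(\E^\vee(-b))
\]
is a summand of $H^{n-j'+j}(W)_{b'-b-\iota}$.
Lemma~\ref{model} gives $b'-b-\iota\geq-d$.
\end{proof}

Lemma~\ref{gain} keeps distant rows of $\Sigma$ far apart.
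The following lemma shows that, on the other hand, $\Sigma$ cannot be cut in two.

\begin{lemma}\label{link}
Suppose that $\delta>\kappa$, and let $1\leq m<p$.
Then there are $(j,b),(j',b')\in\Sigma$ such that
\[
j\leq m<j'\quad\text{and}\quad b'-b=j'-j+1\leq\kappa.
\]
\end{lemma}
\begin{proof}
Assume that there is no such pair. Set
\[
D=\tau_{\leq n-m-1}C,\qquad N=\tau_{\geq 1}D,\qquad N'=\tau_{\geq m+1}C'.
\]
The cohomology of $N'$ has finite length, and it is non-zero because $m<p$.
Choose a bounded complex of finitely generated modules representing $N'$
and divide it by its part of large internal degree.
This gives a finite-dimensional complex $L$ of graded $S$-modules which represents $N'$.
By \eqref{serre}, $N$ is represented by $\Hom_K(L,K)(\iota)[-n]$. Hence
\[
N\otimes_KN'\cong\Hom_K(L,L)(\iota)[-n].
\]
The identity of $L$ is a cycle which is killed by every $u_i$.
Its cohomology class is non-zero, since $L$ is not acyclic.

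Let $\KK$ be the Koszul resolution of the complex of $U$-modules $K(\iota)[-n]$.
Thus $\KK^{n-l}$ is free and generated in internal degree $l-\iota$.
Let $\KK'$ be the subcomplex formed by the terms with $0\leq l\leq\kappa$.
The identity of $L$ defines a morphism
\[
\psi:\KK'\subset\KK\to N\otimes_KN'
\]
in the derived category of graded $U$-modules, which is non-zero on $H^n$.

We claim that $\psi$ lifts to $D\otimes_KC'$. Consider the triangle
\[
\Phi\to D\otimes_KC'\to N\otimes_KN'\to.
\]
The second map is surjective on cohomology.
So $H^k(\Phi)$ is the sum of the spaces $H^q_*(\E)\otimes H^j_*(\E^\vee)$ with
\[
q+j=k,\quad q\leq n-m-1,\quad j\leq p,\quad\text{and}\quad(q=0\ \text{or}\ j\leq m).
\]
The obstruction to lifting $\psi$ lies in $\Hom(\KK',\Phi[1])$, and this group vanishes if
\begin{equation}\label{obstruction}
H^{n-l+1}(\Phi)_{l-\iota}=0\quad\text{for }0\leq l\leq\kappa.
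\end{equation}
A summand with $q=0$ would have $j=n-l+1>n+1-\delta$, which \eqref{pbound} excludes.
Any other non-zero summand has the form
\[
H^{n-j'}(\E(b'-\iota))\otimes H^j(\E^\vee(-b)),\qquad j\leq m<j'\leq n-1,
\]
with $j'-j=l-1$ and $b'-b=l$. This is excluded by our assumption.
So \eqref{obstruction} holds, and the claim follows.

The map $D\otimes_KC'\to C\otimes_KC'$ is injective on cohomology.
Hence we obtain a chain map $\varphi:\KK'\to W$ which is non-zero on $H^n$.
The generators of $\KK^{n-\kappa}$ have degree $\kappa-\iota<-d$,
so $\varphi$ vanishes on $\KK^{n-\kappa}$ by Lemma~\ref{model}.
Therefore $\varphi$ extends by zero to a chain map from $\KK$ to the subcomplex
\[
W^{n-\kappa+1}\to W^{n-\kappa+2}\to\cdots
\]
of $W$. Each $W^k$ is free over a polynomial ring in $n+s+1\geq\kappa$ variables,
so $\Ext^{n-k}_U(K,W^k)=0$ for $k>n-\kappa$.
It follows that the extended map is null-homotopic.
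This contradicts the fact that $\varphi$ is non-zero on $H^n$.
\end{proof}

Since $A$ is singular, the minimal resolution of $M$ could be infinite.
The next lemma excludes this when the depth of $M$ is large.

\begin{lemma}\label{finitepd}
If $\delta\geq 3s+3$ and $2p\leq n-3s-1$, then $\pd_AM<\infty$.
\end{lemma}
\begin{proof}
Internal degrees play no role here, and we suppress them.
Let $\Lambda$ be the Koszul dg algebra over $S$ on $\theta_1,\dots,\theta_s$,
with $\partial\theta_l=f_l$.
Let $G\to M$ be a semifree resolution over $\Lambda$ concentrated in degrees $\leq 0$.
Then $G$ is a free resolution of $M$ over $S$,
and $F=G\otimes_\Lambda A$ is a free resolution of $M$ over $A$.
Take polynomial variables $y_1,\dots,y_s$ of degree $-2$, put $D_l=\partial/\partial y_l$,
and consider the complex
\[
T=(G\otimes_SG)[y_1,\dots,y_s],\qquad
\partial_T=\partial+\sum_l(\theta_l\otimes 1-1\otimes\theta_l)D_l.
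\]
The same construction with $\Lambda$ in place of $G$ gives a dg algebra
whose natural map to $A$ is a quasi-isomorphism.
Tensoring this map over $\Lambda\otimes_S\Lambda$ with the semifree module $G\otimes_SG$,
we get a quasi-isomorphism $T\to F\otimes_AF$.

Exchanging the two factors $G$ and sending each $y_l$ to $-y_l$ defines an involution of $T$,
compatible with the exchange of the factors of $F\otimes_AF$.
Let $T^{\pm}$ be its eigenspaces. Each $D_l$ is a chain map of degree two
which interchanges $T^+$ and $T^-$.
The complex $T^+$ lies in degrees $\leq 0$ and its sheafification is quasi-isomorphic to $S^2\E$.
By \eqref{triangle} and Lemma~\ref{lowrows},
\begin{equation}\label{Tplus}
H^q_\m(T^+)\cong H^{q-1}_*(S^2\E)=0\quad\text{for }2\leq q\leq\delta-1.
\end{equation}

Set $T_0=T$ and $T_l=\Ker D_1^2\cap\dots\cap\Ker D_l^2$.
The exact sequences
\begin{equation}\label{Tl}
0\to T_l\to T_{l-1}\xrightarrow{D_l^2}T_{l-1}[4]\to 0
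\end{equation}
commute with the involution and with all the $D_i$.
From \eqref{Tplus} and \eqref{Tl} we get $H^q_\m(T_l^+)=0$ for $2\leq q\leq\delta-1-3l$.
In particular,
\begin{equation}\label{four}
H^q_\m(T_l^+)=0\quad\text{for }2\leq q\leq 5\text{ and }l\leq s-1.
\end{equation}

The complex $T_s$ has a finite filtration whose quotients are shifts
$(G\otimes_SG)[2i]$ with $0\leq i\leq s$.
Since $\pd_SM=p+s$ by \eqref{depth}, the cohomology of $T_s$ is bounded,
and $H^q_\m(T_s)=0$ for $q\leq n-3s-2p$. This range includes all $q\leq 1$.
Suppose that $H^q_\m(T_l^+)=0$ for all $q\leq 1$, where $l\geq 1$.
Then \eqref{Tl} embeds $H^q_\m(T_{l-1}^+)$ in $H^{q+4}_\m(T_{l-1}^+)$ for all $q\leq 1$,
so these groups vanish by \eqref{four}.
By descending induction, $H^q_\m(T^+)=0$ for $q\leq 1$.
Hence $H^q(T^+)=0$ for $q<0$ by \eqref{triangle}.

As $D_i$ interchanges $T^+$ and $T^-$, it acts as zero on $H^q(T)$ for $q<-2$.
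By \eqref{Tl}, a fixed power of $D_i$ therefore kills $H^q(T_l)$ for every $l$ and all $q\ll 0$.
Now if $H^q(T_l)=0$ for $q\ll 0$, then $D_l^2$ is injective on $H^q(T_{l-1})$ for $q\ll 0$,
and so $H^q(T_{l-1})=0$ for $q\ll 0$.
Starting from $T_s$, we conclude that $\Tor_j^A(M,M)=H^{-j}(T)=0$ for $j\gg 0$.
Theorem~\ref{ci}~(2) completes the proof.
\end{proof}

\begin{lemma}\label{powers}
Suppose that the minimal free resolution $F$ of $M$ over $A$ is finite,
and that $S^kF$ has length at most $n-1$. Then
\begin{enumerate}
\item[(1)] $H^j((S^kF)^\vee)\cong H^j_*((S^k\E)^\vee)$ for $j\leq n-1$;
\item[(2)] the minimal generators of every term of $S^kF$ have degree at most $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The dual $L=(S^kF)^\vee$ is a complex of free $A$-modules in degrees $0,\dots,n-1$.
Since $\depth A=n+1$, we have $H^j_\m(L)=0$ for $j\leq n$, and (1) follows from \eqref{triangle}.

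Let $b$ be the largest degree of a minimal generator of a term of $S^kF$.
Then $-b$ is the lowest internal degree of $L$, and by minimality the differential of $L$
is zero in that degree. So $H^j(L)_{-b}\neq 0$ for some $j\leq n-1$.
By (1) and Serre duality, $H^{n-j}(S^k\E(b-\iota))\neq 0$.
Hence $b-\iota\leq-\delta$ by \eqref{V1}, that is, $b\leq d$.
\end{proof}

\section{Set-up for the proof of Theorem~\ref{main}}\label{setup}
Theorem~\ref{main} is clear for line bundles, so we assume that $r\geq 2$
and use the notation of Section~\ref{notation}.
In terms of $\delta$ and $\kappa=s+3$, the two hypotheses read as follows:
\begin{enumerate}
\item[(a)] $\E$ is nef and $\delta\geq 3\kappa-2$;
\item[(b)] $\E$ is globally generated and $\delta\geq\kappa+1$.
\end{enumerate}
In both cases Lemma~\ref{link} applies, and since $\iota\leq n$ we have
\begin{equation}\label{dbound}
d\leq n-5.
\end{equation}
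We show first that $p\geq 2$ is impossible, and then that $p\leq 1$ leads to \eqref{resolution}.

\section{The case where $p\geq 2$}\label{casebig}

\subsection{Suppose that (a) holds}
For $2\leq j\leq p$, set
\[
B(j)=\min\{b\mid(j',b)\in\Sigma\text{ for some }j'\geq j\}.
\]
This is a non-decreasing function of $j$, and $\delta\leq B(j)\leq d$ by \eqref{window}.

Let $j\geq 2$ and $j+\kappa-1\leq p$.
Lemma~\ref{link} with $m=j-1$ gives a pair $(j_0,b_0)\in\Sigma$ with
$j_0\leq j-1$ and $b_0\geq B(j)-\kappa$.
Applying Lemma~\ref{gain} to this pair, we obtain
\[
B(j+\kappa-1)\geq b_0+\delta\geq B(j)+2(\kappa-1).
\]
Now let $j$ be the largest integer such that $j\leq p$ and $j\equiv 2\pmod{\kappa-1}$.
Then $j\geq 2$ and $j\geq p-\kappa+2$, so
\begin{equation}\label{slope}
B(p)\geq B(j)\geq\delta+2(j-2)\geq\delta+2(p-\kappa)>2p.
\end{equation}
In particular $2p<d\leq n-3s-7$.
By Lemma~\ref{finitepd}, the minimal free resolution $F$ of $M$ over $A$ is finite.
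Its length is $p$ by \eqref{depth}.

By Lemma~\ref{powers}~(1) with $k=1$, we have a minimal presentation
\[
(F^{-p+1})^\vee\to(F^{-p})^\vee\to H^p_*(\E^\vee)\to 0.
\]
The last module vanishes in degrees greater than $-B(p)$.
So all the minimal generators of $F^{-p}$ have degree at least $B(p)$.
In degree $1-B(p)$ the middle term is non-zero and the last term is zero.
So $F^{-p+1}$ has a minimal generator of degree at least $B(p)-1$.
One of $p$ and $p-1$ is even. In view of \eqref{slope}, some even term of $F$
therefore has a minimal generator $\gamma$ of degree at least $2p$.

Set $k=\lfloor(n-1)/p\rfloor\geq 1$. Then $S^kF$ has length at most $n-1$,
and $\gamma^k$ is a minimal generator of one of its terms. Its degree is at least
\[
2kp\geq(k+1)p\geq n>d.
\]
This contradicts Lemma~\ref{powers}~(2).

\subsection{Suppose that (b) holds}
Dualizing the evaluation map of $\E$, we get an exact sequence
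\[
0\to\E^\vee\to H^0(\E)^\vee\otimes\OO\to\mathcal{P}\to 0,
\]
where $\mathcal{P}$ is a globally generated bundle with $\det\mathcal{P}\cong\OO(d)$.
Lemma~\ref{lowrows}, applied to $\mathcal{P}\oplus\OO^{\oplus 2}$, shows that
\[
H^j_*(\E^\vee)\cong H^{j-1}_*(\mathcal{P})=0\quad\text{for }2\leq j\leq\delta-1.
\]
But Lemma~\ref{link} with $m=1$ gives $(j',b')\in\Sigma$ with $2\leq j'\leq\kappa\leq\delta-1$.
This is again a contradiction.

\section{The case where $p\leq 1$}\label{casesmall}
By \eqref{depth} we have $\depth M\geq n$, and so $H^k_\m(\RHom_A(M,M))=0$ for $k\leq n-1$.
Hence $\Ext_A^k(M,M)$ embeds in $H^k_*(\E\otimes\E^\vee)$ for such $k$.
Set $j=\lfloor(n-3)/2\rfloor$.
A monomial of degree $j$ in the classes $\chi_l$ of Theorem~\ref{ci}~(1)
lies in $\Ext_A^{2j}(M,M)_t$ for some $t\leq-2j$, and $-2j\leq 4-n<-d$ by \eqref{dbound}.
By \eqref{V3} every such monomial is zero. Therefore $\pd_AM$ is finite, hence at most one.

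The minimal free resolution $F$ of $M$ thus has the form
\[
0\to\bigoplus_{j=1}^{c}A(-b_j)\to\bigoplus_{i=1}^{r+c}A(a_i)\to M\to 0.
\]
It yields \eqref{resolution}, and taking determinants gives $\sum a_i+\sum b_j=d$.
It remains to find the signs of the $a_i$ and the $b_j$.

If $c\geq n-1$, then $S^{n-1}F$ is a minimal complex of length exactly $n-1$,
so the top cohomology of its dual is non-zero.
By Lemma~\ref{powers}~(1) and Serre duality, $H^1_*(S^{n-1}\E)\neq 0$,
contrary to Lemma~\ref{lowrows}. Hence $c\leq n-2$.
As $S^kF$ has length at most $c$, Lemma~\ref{powers}~(2) applies for every $k$.
It gives $-ka_i\leq d$ for every $k$, and so $a_i\geq 0$ for all $i$.

We shall use the following standard fact.
Let a map between two non-zero sums of line bundles on $X$ be injective on every fibre
and have all its entries in $\m$. Then its cokernel has rank $r'\geq n$.
Indeed, the maximal minors of the map generate an ideal of height $n+1$ in $A$,
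while such an ideal has height at most $r'+1$.

Suppose that $b_j\leq 0$ for some $j$. By minimality, the map in \eqref{resolution} sends
$\bigoplus_{b_j\leq 0}\OO(-b_j)$ into $\bigoplus_{a_i\geq 1}\OO(a_i)$.
The cokernel $\E'$ of this restricted map is a vector bundle of rank at least $n$,
and $\E'(-1)$ is globally generated. Hence
\[
d=c_1(\E')+\sum_{b_j>0}b_j\geq\rk\E'\geq n,
\]
contrary to \eqref{dbound}. Thus $b_j\geq 1$ for all $j$, and Theorem~\ref{main} is proved.

Finally, $\E$ is globally generated because all the $a_i$ are non-negative,
and the fact above shows that $c=0$ if $r<n$. This proves Corollary~\ref{corollary}.

\begin{thebibliography}{BCHM10}

\bibitem[AB00a]{ABcodim2}
L.~L. Avramov and R.-O. Buchweitz.
Homological algebra modulo a regular sequence with special attention to codimension two.
\emph{J. Algebra}, 230:24--67, 2000.

\bibitem[AB00b]{AB}
L.~L. Avramov and R.-O. Buchweitz.
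Support varieties and cohomology over complete intersections.
\emph{Invent. Math.}, 142:285--318, 2000.

\bibitem[ACM13]{ACM}
C.~Anghel, I.~Coand\u{a}, and N.~Manolache.
Globally generated vector bundles on $\PP^n$ with $c_1=4$.
arXiv:1305.3464, 2013.

\bibitem[Aus61]{Aus}
M.~Auslander.
Modules over unramified regular local rings.
\emph{Illinois J. Math.}, 5:631--647, 1961.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan.
Existence of minimal models for varieties of log general type.
\emph{J. Amer. Math. Soc.}, 23:405--468, 2010.

\bibitem[BHM14]{BHM14}
E.~Ballico, S.~Huh, and F.~Malaspina.
Globally generated vector bundles of rank 2 on a smooth quadric threefold.
\emph{J. Pure Appl. Algebra}, 218:197--207, 2014.

\bibitem[BHM16]{BHM16}
E.~Ballico, S.~Huh, and F.~Malaspina.
On higher rank globally generated vector bundles over a smooth quadric threefold.
\emph{Proc. Edinb. Math. Soc. (2)}, 59:311--337, 2016.

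\bibitem[Eis80]{Eis}
D.~Eisenbud.
Homological algebra on a complete intersection, with an application to group representations.
\emph{Trans. Amer. Math. Soc.}, 260:35--64, 1980.

\bibitem[GOST15]{GOST}
Y.~Gongyo, S.~Okawa, A.~Sannai, and S.~Takagi.
Characterization of varieties of Fano type via singularities of Cox rings.
\emph{J. Algebraic Geom.}, 24:159--182, 2015.

\bibitem[Gul74]{Gul}
T.~H. Gulliksen.
A change of ring theorem with applications to Poincar\'e series and intersection multiplicity.
\emph{Math. Scand.}, 34:167--183, 1974.

\bibitem[Hoc83]{Hoc}
M.~Hochster.
Canonical elements in local cohomology modules and the direct summand conjecture.
\emph{J. Algebra}, 84:503--553, 1983.

\bibitem[Hor64]{Hor}
G.~Horrocks.
Vector bundles on the punctured spectrum of a local ring.
\emph{Proc. London Math. Soc. (3)}, 14:689--713, 1964.

\bibitem[HW97]{HW}
C.~Huneke and R.~Wiegand.
Tensor products of modules, rigidity and local cohomology.
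\emph{Math. Scand.}, 81:161--183, 1997.

\bibitem[Kan17]{Kan}
A.~Kanemitsu.
Classification of Mukai pairs with corank 3.
arXiv:1704.04995, 2017.

\bibitem[LT81]{LT}
J.~Lipman and B.~Teissier.
Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals.
\emph{Michigan Math. J.}, 28:97--116, 1981.

\bibitem[Ohn22]{Ohn22}
M.~Ohno.
Nef vector bundles on a projective space or a hyperquadric with the first Chern class small.
\emph{Rend. Circ. Mat. Palermo (2)}, 71:755--781, 2022.

\bibitem[Ohn23a]{Ohn23a}
M.~Ohno.
Nef vector bundles on a quadric threefold with first Chern class two.
arXiv:2311.02836, 2023.

\bibitem[Ohn23b]{Ohn23b}
M.~Ohno.
Nef vector bundles on a hyperquadric with first Chern class two.
arXiv:2312.09470, 2023.

\bibitem[Ott88]{Ott}
G.~Ottaviani.
Spinor bundles on quadrics.
\emph{Trans. Amer. Math. Soc.}, 307:301--316, 1988.

\bibitem[PSW92]{PSW}
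T.~Peternell, M.~Szurek, and J.~A. Wi\'sniewski.
Numerically effective vector bundles with small Chern classes.
In \emph{Complex Algebraic Varieties (Bayreuth, 1990)}, Lecture Notes in Math. 1507,
pages 145--156. Springer, 1992.

\end{thebibliography}
\end{document}
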